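\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cent}{\mathcal{Z}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}

\begin{document}

\title[K\"ahler manifolds without conjugate points]{On the splitting of K\"ahler manifolds\\ without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

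\begin{abstract}
Which splitting theorems for nonpositively curved manifolds survive if one only excludes conjugate points? We prove two of them for K\"ahler metrics in all dimensions. The first is the center theorem: the center of the fundamental group of a compact K\"ahler manifold without conjugate points is a lattice of translations of a Euclidean factor of the universal cover. The second concerns cylinders $N\times\C^*$ over an arbitrary compact complex manifold $N$: a complete K\"ahler metric without conjugate points splits locally if its ends open sublinearly. This growth condition is sharp, and no bound on curvature or volume is needed.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of manifolds without conjugate points starts from the following theorem, due to E.~Hopf for surfaces and to D.~Burago and S.~Ivanov in general.

\begin{theorem}[\cite{Hop}, \cite{BI}]
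On a torus, only the flat Riemannian metrics are free of conjugate points.
\end{theorem}

K.~Burns and G.~Knieper \cite{BK} carried Hopf's integration argument over to two-dimensional cylinders of bounded girth. V.~Bangert and P.~Emmerich then found the right order of growth for the ends.

\begin{theorem}[\cite{BE1}]\label{thm:BE}
A complete metric without conjugate points on $S^1\times\R$ is flat if each end contains a ray whose horocycles at distance $t$ have length $o(t)$.
\end{theorem}

In \cite{BE2} they weakened the hypothesis to subquadratic area growth.

In nonpositive curvature both theorems are instances of a more general phenomenon, in which a flat factor splits off and the other factor is arbitrary. The main example is the center theorem, see H.~B.~Lawson and S.-T.~Yau \cite{LY}: the center of the fundamental group of a compact manifold acts by translations on a Euclidean factor of the universal cover. J.~O'Sullivan \cite{OS} extended this to manifolds without focal points. The proofs rely on convexity, which is lost if one only excludes conjugate points. In that generality, C.~Croke and V.~Schroeder \cite{CS} and S.~Ivanov and V.~Kapovitch \cite{IK} showed that the \emph{group} virtually splits. A splitting of the \emph{metric} was obtained by J.~Dibble \cite{Dib} under additional hypotheses on Busemann functions, and by C.~Croke and B.~Kleiner \cite{CK} for compactly supported perturbations of a product with a line. A recent example \cite{OAI} shows that a compact manifold without conjugate points need not carry any metric of nonpositive curvature.

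In this paper we prove the center theorem, and a counterpart of Theorem~\ref{thm:BE} with arbitrary cross-section, for K\"ahler metrics. All manifolds are connected and all metrics are $C^\infty$. We write $\cent(\Gamma)$ for the center of a group $\Gamma$.

\setcounter{theorem}{5}
\begin{theorem}
Let $M$ be a compact K\"ahler manifold without conjugate points and $\Gamma=\pi_1(M)$. Then there is a $\Gamma$-invariant holomorphic and isometric splitting $\wM=\C^k\times N$ such that $\cent(\Gamma)$ acts on $\C^k$ as a lattice of translations and acts trivially on $N$.
\end{theorem}

For instance, let $M$ be the product of a complex torus and a compact complex manifold. Then every K\"ahler metric on $M$ has conjugate points unless it is locally a product in which the tori are flat factors. Theorem~\ref{thm:center} also determines the Kodaira dimension $\kappa(M)$: if the canonical bundle is semiample, the Euclidean de Rham factor has complex dimension $\dim_\C M-\kappa(M)$, see Corollary~\ref{cor:kodaira}. Under curvature assumptions, results of this type are due to H.~Wu and F.~Zheng \cite{WZ} and to G.~Liu \cite{Liu}.

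On a cylinder $N\times\C^*$ we measure the opening of the ends by the length of the vector field $z\partial_z$. Up to a constant factor, this is the speed of the circles $\vartheta\mapsto(y,e^{i\vartheta}z)$.

\setcounter{theorem}{2}
\begin{theorem}
Let $N$ be a compact complex manifold and $g$ a complete K\"ahler metric without conjugate points on $N\times\C^*$. Assume that
\[|z\partial_z|(p)=o(d(p,p_0))\quad\text{as } d(p,p_0)\to\infty.\]
Then $z\partial_z$ is parallel. In particular, $g$ is locally a product in which the cylinders $\{y\}\times\C^*$ are flat factors.
\end{theorem}

The same method gives a Liouville theorem which makes no assumption on the topology. Fix a point $p_0$, let $B(r)$ be the closed ball of radius $r$ about $p_0$, and put
\[V(r)=\vol B(r),\qquad \varrho(R)=\int_1^R\frac{r\,dr}{V(r)}.\]

\begin{theorem}
A holomorphic vector field $Z$ on a complete K\"ahler manifold without conjugate points is parallel if
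\[\liminf_{R\to\infty}\frac{1}{\varrho(R)}\log\Big(2+\max_{B(R)}|Z|\Big)=0.\]
This holds, in particular, if $V(r)=o(r^2)$ and $Z$ has polynomial growth.
\end{theorem}

Finally, Hopf's argument shows that the tangent bundle of a nonflat closed oriented surface without conjugate points has negative degree. L.~W.~Green's theorem on the total scalar curvature \cite{Gre} gives the same for compact K\"ahler manifolds. We extend this to all subsheaves.

\begin{theorem}
Let $M$ be a compact K\"ahler manifold without conjugate points whose universal cover has no Euclidean factor. Then every nonzero coherent subsheaf of the tangent sheaf has negative degree.
\end{theorem}

As in \cite{Hop} and \cite{Gre}, we average an inequality along geodesics over the unit tangent bundle. We apply the index inequality to a holomorphic vector field with values in an auxiliary Hermitian bundle $E$. By Bochner's formula the curvature of $M$ then cancels, and only the curvature of $E$ remains. For compact $M$ and trivial $E$, this cancellation is the infinitesimal form of two known facts: the identity map minimizes energy both on K\"ahler manifolds \cite{Lic} and on manifolds without conjugate points \cite{CF}. What we gain is the freedom to choose $E$. A metric on the trivial line bundle which depends on $|Z|$ replaces $|Z|^2$ by $\log|Z|$ in the error term, and this gives the sharp growth conditions. A Hermite--Einstein metric gives Theorem~\ref{thm:sheaf}.

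For Theorem~\ref{thm:center} we must first produce holomorphic vector fields from the center. This is done with a second K\"ahler metric, of constant scalar curvature, and with M.~Gromov's device \cite{Gro} of twisting by a line bundle of small curvature.

The K\"ahler condition enters both steps. We do not settle the center theorem for general Riemannian metrics without conjugate points.

\begin{examples}
(1) As in \cite{BE1}, let $S$ be a nonflat cylinder of revolution with nonpositive curvature and two conical ends. It is conformal to $\C^*$, and $|z\partial_z|$ grows linearly, with a slope that can be made arbitrarily small. If $N$ is a compact K\"ahler manifold without conjugate points, then $N\times S$ has no conjugate points, and $z\partial_z$ is not parallel. So the hypothesis of Theorem~\ref{thm:cylinder} cannot be replaced by $|z\partial_z|\le\epsilon\, d(\cdot,p_0)+c$ for any fixed $\epsilon>0$, in any dimension.

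(2) The field $z\partial_z$ on flat $\C$ and the field $z^2\partial_z$ on the flat cylinder $\C^*$ are not parallel. In both cases the lower limit in Theorem~\ref{thm:growth} is finite.

(3) The K\"ahler manifolds without conjugate points include manifolds with focal points, for example products of tori with the surfaces of R.~Gulliver \cite{Gul}.
\end{examples}

\noindent{\bfseries Plan of the paper.} Section 2 treats the averaged index form with coefficients in a vector bundle. In Section 3 we evaluate it on holomorphic vector fields and obtain the basic inequality \eqref{eqn:basic}. Theorems 3 and 4 are deduced in Section 4, and Theorem 5 in Section 5.

In Section 6 we show that a central element forces certain intersection numbers of $c_1(M)$ to vanish. Section 7 turns this into the existence of holomorphic vector fields. Theorem 6 and its corollaries are proved in Section 8.

\section{The averaged index form}

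Let $(M,g)$ be a complete Riemannian manifold without conjugate points, $\sigma:T^1M\to M$ its unit tangent bundle and $\Phi$ the geodesic flow. We normalize the Liouville measure $\mu$ so that each fiber has mass $\dim_\R M$. The integral of a quadratic form over a fiber is then its trace. Our sign convention is such that the Jacobi equation reads $Y''+R(Y,\dot c)\dot c=0$.

Let $M_0\subseteq M$ be open and let $E\to M_0$ be a Hermitian vector bundle with a unitary connection. The curvature tensor $R$ and the Ricci endomorphism act on the first factor of $TM\otimes_\R E$. If $W$ is a section of $\sigma^*(TM\otimes_\R E)$, then $t\mapsto W(\Phi^tv)$ is a section along the geodesic with initial vector $v$. We denote its covariant derivative at $t=0$ by $DW(v)$.

\begin{definition}
For Lipschitz sections $W,W'$ with compact support in $T^1M_0$ we put
\[Q(W,W')=\re\int_{T^1M_0}\big(\langle DW,DW'\rangle-\langle R(W,v)v,W'\rangle\big)\,d\mu(v)\]
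and $Q(W)=Q(W,W)$.
\end{definition}

\begin{lemma}\label{lem:positive}
The symmetric form $Q$ is positive semidefinite.
\end{lemma}

\begin{proof}
By approximation we may assume that $W$ is smooth. Let $\chi\in C_c^\infty(\R)$ satisfy $\int\chi^2=1$. Fix $v\in T^1M$, and trivialize $E$ by parallel unitary frames along the arcs in which the geodesic of $v$ meets $M_0$. The real and imaginary parts of the components of $\chi(t)W(\Phi^tv)$, extended by zero, are smooth compactly supported vector fields along this geodesic. Their index forms are nonnegative, as there are no conjugate points. Summing them gives
\begin{multline*}
0\le\int_\R\Big(\chi^2\big(|DW|^2-\langle R(W,\cdot)\cdot,W\rangle\big)\\
+2\chi\chi'\re\langle DW,W\rangle+\chi'^2|W|^2\Big)\,dt,
\end{multline*}
where the terms containing $W$ are evaluated at $\Phi^tv$. We integrate over $v$. Since $\mu$ is $\Phi$-invariant and $\int\chi\chi'=0$, the result is
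\[0\le Q(W)+\int_\R\chi'^2\,dt\int|W|^2\,d\mu.\]
The factor $\int\chi'^2$ can be made arbitrarily small.
\end{proof}

We identify a section $Y$ of $TM\otimes_\R E$ with $Y\circ\sigma$. If $Y$ has compact support, integration over the fibers yields
\begin{equation}\label{eqn:Qbase}
Q(Y)=\int_{M_0}\big(|\nabla Y|^2-\langle\Ric Y,Y\rangle\big).
\end{equation}

\begin{definition}
A \emph{cutoff sequence} on $M_0$ is a sequence of compactly supported Lipschitz functions $u_j:M_0\to[0,1]$ such that, on each compact subset of $M_0$, we have $u_j=1$ for all large $j$.
\end{definition}

\begin{lemma}\label{lem:jacobi}
Let $Y$ be a smooth section of $TM\otimes_\R E$ over $M_0$. If $Q(u_jY)\to0$ for some cutoff sequence, then
\[D^2Y(v)+R(Y,v)v=0\quad\text{for all }v\in T^1M_0.\]
\end{lemma}

\begin{proof}
Let $W$ be smooth with compact support. For large $j$, integration by parts along the flow gives
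\[Q(u_jY,W)=-\re\int\langle D^2Y+R(Y,v)v,W\rangle\,d\mu.\]
By Lemma~\ref{lem:positive} we have $Q(u_jY,W)^2\le Q(u_jY)Q(W)\to0$. So the right hand side vanishes for every $W$.
\end{proof}

\section{The basic inequality}

From now on $(M,g,J)$ is a complete K\"ahler manifold without conjugate points, of complex dimension $n$. Let $E\to M_0$ be a holomorphic Hermitian vector bundle with its Chern connection. We denote its curvature by $F_E$ and its mean curvature by
\[S_E=i\sum_{a=1}^nF_E(e_a,Je_a),\]
where $e_1,Je_1,\dots,e_n,Je_n$ is an orthonormal frame. We recall three standard facts, cf.\ \cite[Chapter III]{Kob}. A holomorphic section $\xi$ of $E$ satisfies $\nabla^*\nabla\xi=S_E\xi$. The mean curvature of $T^{1,0}M$ is $\Ric$. The trivial line bundle with metric $e^{-2\varphi}|\cdot|^2$ has mean curvature $\Delta\varphi$, where $\Delta=\operatorname{div}\operatorname{grad}$.

Note that $TM\otimes_\R E=(T^{1,0}M\otimes E)\oplus(T^{0,1}M\otimes E)$.

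\begin{lemma}\label{lem:bochner}
Let $Z$ be a holomorphic section of $T^{1,0}M\otimes E$, and let $u$ be a real Lipschitz function with compact support in $M_0$. Then
\begin{equation}\label{eqn:bochner}
0\le Q(uZ)=\int_{M_0}\big(|\nabla u|^2|Z|^2+u^2\langle S_EZ,Z\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\[\int|\nabla(uZ)|^2=\int\big(|\nabla u|^2|Z|^2+u^2\re\langle\nabla^*\nabla Z,Z\rangle\big).\]
We have $\nabla^*\nabla Z=\Ric Z+S_EZ$. So the Ricci term cancels the one in \eqref{eqn:Qbase}. The inequality is Lemma~\ref{lem:positive}.
\end{proof}

\begin{proposition}\label{prp:equality}
Let $Z$ be as in Lemma~\ref{lem:bochner}. Assume that $S_E=0$ and that $\int|\nabla u_j|^2|Z|^2\to0$ for some cutoff sequence on $M_0$. Then $R(Z,\cdot)=0$ and $\nabla Z=0$.
\end{proposition}

\begin{proof}
By \eqref{eqn:bochner} we have $Q(u_jZ)\to0$, so $D^2Z+R(Z,v)v=0$ by Lemma~\ref{lem:jacobi}. Write $v=w+\bar w$ with $w\in T^{1,0}M$. The section $D^2Z$ has type $(1,0)$, and $R(Z,v)=R(Z,\bar w)$ preserves types. The $(0,1)$-part of the equation is therefore
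\[R(Z,\bar w)\bar w=0.\]
Since $R(\bar w,\bar w')=0$, the first Bianchi identity shows that $R(Z,\bar w)\bar w'$ is symmetric in $w$ and $w'$. By polarization, $R(Z,\bar w)$ vanishes on $T^{0,1}M$. It is skew with respect to the complex bilinear extension of $g$, which pairs $T^{1,0}M$ with $T^{0,1}M$. So it vanishes on $T^{1,0}M$ as well.

Thus $R(Z,\cdot)=0$, and in particular $\Ric Z=0$. Now \eqref{eqn:Qbase} gives $\int|\nabla(u_jZ)|^2=Q(u_jZ)\to0$.
\end{proof}

For the rest of this section let $M_0=M$, let $Z$ be a holomorphic vector field, and put
\[s=\tfrac12\log(1+|Z|^2).\]
The next lemma says that $s$ obeys the same Caccioppoli inequality as a harmonic function.

\begin{lemma}\label{lem:weight}
Let $k:[0,\infty)\to(0,1]$ be smooth with $\int_0^\infty k\le1$. For every compactly supported Lipschitz function $u$ we have
\[\int_Mu^2k(s)|\nabla s|^2\le40\int_M\frac{|\nabla u|^2}{k(s)}.\]
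\end{lemma}

\begin{proof}
Define
\[w(s)=1+\int_0^sk,\qquad\varphi(s)=s-\tfrac12\log w(s),\qquad\nu(s)=(1-e^{-2s})\,w(s).\]
Then $1\le w\le2$ and
\begin{equation}\label{eqn:weights}
0\le\nu\le2,\qquad\tfrac12\le\varphi'\le1,\qquad\nu'=2e^{-2s}w+(1-e^{-2s})k\ge k.
\end{equation}
Let $E$ be the trivial line bundle with metric $e^{-2\varphi(s)}|\cdot|^2$. As a section of $T^{1,0}M\otimes E$, the field $Z$ has squared norm $\nu(s)$. By \eqref{eqn:bochner} and an integration by parts,
\begin{align*}
0&\le\int\big(\nu|\nabla u|^2+u^2\nu\,\Delta(\varphi\circ s)\big)\\
&=\int\big(\nu|\nabla u|^2-u^2\nu'\varphi'|\nabla s|^2-2u\nu\varphi'\langle\nabla u,\nabla s\rangle\big).
\end{align*}
The last term is at most $\frac12u^2\nu'\varphi'|\nabla s|^2+2\nu^2\varphi'|\nabla u|^2/\nu'$ in absolute value. With \eqref{eqn:weights} we obtain
\[\frac14\int u^2k|\nabla s|^2\le\int\Big(2+\frac8k\Big)|\nabla u|^2\le10\int\frac{|\nabla u|^2}{k}.\qedhere\]
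\end{proof}

\begin{corollary}\label{cor:basic}
For a compactly supported Lipschitz function $u\neq0$ let $m(u)=1+\max_{\supp u}s$. Then
\begin{equation}\label{eqn:basic}
\int_Mu^2e^{-s}|\nabla s|^2\le500\,m(u)\int_M|\nabla u|^2.
\end{equation}
If the right hand side tends to zero along some cutoff sequence, then $Z$ is parallel.
\end{corollary}

\begin{proof}
Let $m=m(u)$ and $k(s)=\frac12\big(e^{-s}+\frac1me^{-s/m}\big)$. This function is admissible in Lemma~\ref{lem:weight}. It satisfies $k\ge\frac12e^{-s}$ everywhere and $k\ge(2em)^{-1}$ on $[0,m]$. As $160e<500$, this proves \eqref{eqn:basic}.

If $m(u_j)\int|\nabla u_j|^2\to0$, then \eqref{eqn:basic} shows that $|Z|$ is constant. Hence $\int|\nabla u_j|^2|Z|^2\to0$, and Proposition~\ref{prp:equality} applies with the trivial flat line bundle.
\end{proof}

\section{Proofs of Theorems 3 and 4}

We begin with

\setcounter{theorem}{2}
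\begin{theorem}\label{thm:cylinder}
Let $N$ be a compact complex manifold and $g$ a complete K\"ahler metric without conjugate points on $N\times\C^*$. Assume that
\[|z\partial_z|(p)=o(d(p,p_0))\quad\text{as } d(p,p_0)\to\infty.\]
Then $z\partial_z$ is parallel. In particular, $g$ is locally a product in which the cylinders $\{y\}\times\C^*$ are flat factors.
\end{theorem}

\begin{proof}
Write $Z=z\partial_z$ and $z=e^{t+i\vartheta}$. We use the cutoff functions
\[u_T=\min\{1,\max\{0,2-|t|/T\}\},\qquad T\to\infty.\]

(a) Their energy depends only on the K\"ahler class. The K\"ahler form $\omega$ is closed, so the volume $V_N$ of $N\times\{z\}$ is independent of $z$. Since
\[|\nabla t|^2\,\frac{\omega^n}{n!}=dt\wedge d\vartheta\wedge\frac{\omega^{n-1}}{(n-1)!},\]
integration over the fibers $N\times\{z\}$ gives $\int|\nabla u_T|^2=4\pi V_N/T$.

(b) We claim that $m(u_T)=o(T)$. Let $\epsilon>0$. As $|\partial_t|=\sqrt2\,|Z|$, the hypothesis provides a constant $c_\epsilon$ with $|\partial_t|\le\epsilon\,d(\cdot,p_0)+c_\epsilon$. Along a curve $t\mapsto(y,e^{t+i\vartheta})$, the distance $r(t)$ from $p_0$ thus satisfies $|r'|\le\epsilon r+c_\epsilon$ almost everywhere. The initial value $r(0)$ is bounded uniformly in $(y,\vartheta)$. By Gronwall's inequality, $r$ and hence $|Z|$ are at most $c'_\epsilon e^{\epsilon|t|}$. So $\limsup m(u_T)/T\le2\epsilon$, which proves the claim.

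By (a), (b) and Corollary~\ref{cor:basic}, $Z$ is parallel. Hence so are $\partial_t$ and $\partial_\vartheta$, and the last assertion is de Rham's theorem.
\end{proof}

\begin{theorem}\label{thm:growth}
A holomorphic vector field $Z$ on a complete K\"ahler manifold without conjugate points is parallel if
\[\liminf_{R\to\infty}\frac{1}{\varrho(R)}\log\Big(2+\max_{B(R)}|Z|\Big)=0.\]
This holds, in particular, if $V(r)=o(r^2)$ and $Z$ has polynomial growth.
\end{theorem}

\begin{proof}
For $1\le r<R$ put $a=(\varrho(R)-\varrho(r))^{-1}$. Let $u$ be equal to $1$ on $B(r)$, to $0$ outside $B(R)$, and to $a\,(\varrho(R)-\varrho(d(\cdot,p_0)))$ in between. Then
\[\int|\nabla u|^2\le a^2\int_r^R\frac{t^2}{V(t)^2}\,dV(t)\le a^2\frac{r^2}{V(r)}+2a^2\int_r^R\frac{t\,dt}{V(t)}=a^2\frac{r^2}{V(r)}+2a.\]
Fix $r$ and let $R\to\infty$ along a sequence realizing the lower limit. Then $\varrho(R)\to\infty$ and $a\,m(u)\to0$, so $m(u)\int|\nabla u|^2\to0$. A diagonal choice with $r\to\infty$ gives a cutoff sequence to which Corollary~\ref{cor:basic} applies.

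If $V(r)=o(r^2)$, then $\varrho(R)/\log R\to\infty$. This gives the second statement.
\end{proof}

\section{Proof of Theorem 5}

The degree of a coherent sheaf $\mathcal F$ on a compact K\"ahler manifold $(M,\omega)$ is $\int_Mc_1(\mathcal F)\,\omega^{n-1}$. We refer to \cite[Chapter V]{Kob} for stability. We need the following result of S.~Bando and Y.-T.~Siu.

\begin{proposition}[{\cite[Theorems 2 and 3]{BS}}]\label{prp:BS}
Let $\mathcal E$ be a stable reflexive sheaf on a compact K\"ahler manifold $M$, and let $E$ be the vector bundle defined by $\mathcal E$ on the open set where $\mathcal E$ is locally free. Then $E$ has a Hermitian metric with $S_E=\lambda\,\mathrm{id}$, where $\lambda$ is a positive multiple of $\deg\mathcal E$. In this metric, the norm of every local section of $\mathcal E$ is locally bounded, also near the singular points of $\mathcal E$.
\end{proposition}

\begin{theorem}\label{thm:sheaf}
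Let $M$ be a compact K\"ahler manifold without conjugate points whose universal cover has no Euclidean factor. Then every nonzero coherent subsheaf of the tangent sheaf has negative degree.
\end{theorem}

\begin{proof}
Suppose that some nonzero subsheaf has nonnegative degree. Among the saturated subsheaves of maximal slope choose one, $\mathcal F$, of minimal rank. It is reflexive and stable, and $\deg\mathcal F\ge0$. Its dual $\mathcal E$ is reflexive and stable, and $\deg\mathcal E\le0$. Both are locally free on $M_0=M\setminus\Sigma$, where $\Sigma$ is an analytic set of complex codimension at least two.

We give $E$ the metric of Proposition~\ref{prp:BS}, so that $\lambda\le0$. The inclusion of $\mathcal F$ is a nonzero holomorphic section $Z$ of $T^{1,0}M\otimes E$, and $|Z|$ is bounded. Put
\[u_j=\min\{1,\max\{0,j\,d(\cdot,\Sigma)-1\}\},\]
or $u_j=1$ if $\Sigma$ is empty. The $r$-neighborhood of $\Sigma$ has volume $O(r^4)$, so $\int|\nabla u_j|^2|Z|^2\to0$. By \eqref{eqn:bochner},
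\[0\le\lambda\int u_j^2|Z|^2+o(1).\]
Hence $\lambda=0$. By Proposition~\ref{prp:equality}, the image of $Z$ is a nonzero parallel subbundle of $T^{1,0}M_0$, and $R(Y,\cdot)=0$ for each of its vectors $Y$.

A loop in $M$ based at a point of $M_0$ can be $C^1$-approximated by loops in $M_0$. The fiber of the subbundle at that point is therefore invariant under the holonomy group of $M$. So the subbundle extends to a parallel subbundle over $M$, on which $R(Y,\cdot)=0$ by continuity. By de Rham's theorem, $\wM$ has a Euclidean factor. This contradicts our assumption.
\end{proof}

\section{An application of the $L^2$-index theorem}

In Sections 6--8, $M$ is a compact K\"ahler manifold without conjugate points and $\Gamma=\pi_1(M)$ is the group of deck transformations of $\wM$. Since $\wM$ is contractible, $\Gamma$ is torsion-free. We use two known properties of central elements.

\begin{lemma}[\cite{CS}, {\cite[Lemma 2.1 and Corollary 4.3]{IK}}]\label{lem:central}
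Let $1\neq\gamma\in\cent(\Gamma)$.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item The displacement $d(x,\gamma x)$ is constant on $\wM$, and every point of $\wM$ lies on an axis of $\gamma$.
\item The class of $\gamma$ in $H_1(M;\R)$ is nonzero.
\end{enumerate}
\end{lemma}

By (ii), $\cent(\Gamma)$ is free abelian of finite rank, and its image spans a subspace of $H_1(M;\R)$ of dimension $\rank\cent(\Gamma)$.

Fix $1\ne\gamma\in\cent(\Gamma)$. The smooth vector field $X(x)=\exp_x^{-1}(\gamma x)$ on $\wM$ is $\Gamma$-invariant. By (i), its integral curves are the axes of $\gamma$, and its flow $\phi_t$ satisfies $\phi_1=\gamma$. So $\phi_t$ induces smooth circle actions on $M$ and on
\[\hM=\wM/\langle\gamma\rangle.\]
For a differential form $\eta$ on $M$ put
\[\iota\eta=\int_0^1\phi_t^*(i_X\eta)\,dt.\]
The invariant forms compute the cohomology of $M$. On them $\iota$ agrees with the contraction $i_X$ and anticommutes with $d$. Therefore $\iota$ induces a graded derivation of $H^*(M;\R)$ of degree $-1$, with $\iota^2=0$. On $H^1(M;\R)$ it is the evaluation on $\gamma$.

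\begin{proposition}\label{prp:chern}
If $\beta\in H^2(M;\R)$ and $\iota\beta=0$, then $\int_Mc_1(M)\,\beta^{n-1}=0$.
\end{proposition}

The proof uses the following form of Atiyah's $L^2$-index theorem \cite{Ati}, see \cite[Section 2.3]{Gro}. Let $\hM\to M$ be a Galois covering of a compact K\"ahler manifold, and let $L\to\hM$ be a Hermitian line bundle with a unitary connection of curvature $F$. Assume that every deck transformation lifts to a unitary automorphism of $L$ preserving the connection. Then the twisted Dirac operator $\sqrt2(\bar\partial_L+\bar\partial_L^*)$, from even to odd $L$-valued $(0,*)$-forms, has $L^2$-index
\begin{equation}\label{eqn:index}
\int_M\operatorname{Td}(M)\exp\Big(\frac{iF}{2\pi}\Big).
\end{equation}
In particular, \eqref{eqn:index} vanishes if there is no nonzero square integrable $(0,*)$-form in the kernel of the Dirac operator.

\begin{proof}[Proof of Proposition~\ref{prp:chern}]
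(a) We construct a family of connections. Represent $\beta$ by a closed form, denoted by the same letter. Since $\hM$ is homotopy equivalent to a circle, we have $\beta=dA$ on $\hM$. Let
\[h=\int_0^1A(X)\circ\phi_t\,dt\]
be the integral of $A$ over the orbits. Cartan's formula gives $0=\phi_1^*A-A=dh+\iota\beta$. By assumption $\iota\beta$ is exact on $M$, so $h$ is the lift of a function on $M$. This has two consequences. First, $h$ is bounded. Secondly, for every deck transformation $\delta$ of $\hM$, the closed form $\delta^*A-A$ has integral zero over an orbit. An orbit generates $\pi_1(\hM)$, so this form is exact.

By Lemma~\ref{lem:central}~(ii) there is a closed real $1$-form $\alpha$ on $M$ with period $1$ on $\gamma$. For $\epsilon\in\R$ consider the connection
\[d_\epsilon=d+i\theta,\qquad\theta=\pi\alpha+\epsilon A,\]
on the trivial line bundle over $\hM$. Its curvature is $i\epsilon\beta$. Each form $\delta^*\theta-\theta$ is exact, so the deck transformations lift as required.

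(b) We show that there is a constant $c>0$ such that
\begin{equation}\label{eqn:gap}
\|d_\epsilon\eta\|^2+\|d_\epsilon^*\eta\|^2\ge c\,\|\eta\|^2
\end{equation}
for all small $\epsilon$ and all compactly supported smooth forms $\eta$ on $\hM$. The norms are $L^2$-norms. Put
\[\tau_t=\int_0^t\theta(X)\circ\phi_r\,dr,\qquad b_t=\int_0^t\phi_r^*(i_X\beta)\,dr,\qquad P_t\eta=e^{i\tau_t}\phi_t^*\eta.\]
We have $\phi_t^*\theta-\theta=d\tau_t+\epsilon b_t$. This identity and Cartan's formula give
\begin{equation}\label{eqn:homotopy}
P_td_\epsilon=d_\epsilon P_t+i\epsilon\,b_t\wedge P_t,\qquad\frac{d}{dt}P_t=P_t(d_\epsilon i_X+i_Xd_\epsilon).
\end{equation}
Moreover $P_0=\mathrm{id}$, and $P_1$ is multiplication by $e^{i\tau_1}=-e^{i\epsilon h}$. Since $h$ is bounded, $|\langle P_1\eta-\eta,\eta\rangle|\ge\|\eta\|^2$ for small $\epsilon$. On the other hand, by \eqref{eqn:homotopy},
\begin{multline*}
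\langle P_1\eta-\eta,\eta\rangle\\
=\int_0^1\big(\langle P_ti_X\eta,d_\epsilon^*\eta\rangle+\langle P_ti_Xd_\epsilon\eta,\eta\rangle+\langle i\epsilon\,b_t\wedge P_ti_X\eta,\eta\rangle\big)\,dt.
\end{multline*}
The objects $X$, $\phi_t$ and $b_t$ are lifted from the compact manifold $M$. So the operators $i_X$, $P_t$ and $b_t\wedge\cdot$ are bounded on $L^2$, uniformly in $t\in[0,1]$ and in $\epsilon$. Hence
\[\|\eta\|\le C\big(\|d_\epsilon^*\eta\|+\|d_\epsilon\eta\|+|\epsilon|\,\|\eta\|\big),\]
and \eqref{eqn:gap} follows.

(c) Let $\mathcal D_\epsilon=\sqrt2(\bar\partial_\epsilon+\bar\partial_\epsilon^*)$, where $\bar\partial_\epsilon$ is the $(0,1)$-part of $d_\epsilon$. The K\"ahler identities hold for every unitary connection. They show that $\mathcal D_\epsilon^2$ differs from $d_\epsilon d_\epsilon^*+d_\epsilon^*d_\epsilon$ by a bundle endomorphism which is linear in the curvature $i\epsilon\beta$. By \eqref{eqn:gap},
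\[\|\mathcal D_\epsilon\eta\|^2\ge(c-C'|\epsilon|)\,\|\eta\|^2\]
for all compactly supported $(0,*)$-forms $\eta$. As $\hM$ is complete, $\mathcal D_\epsilon$ is essentially self-adjoint. So its $L^2$-kernel is zero for small $\epsilon$, and \eqref{eqn:index} gives
\[\int_M\operatorname{Td}(M)\exp\Big(-\frac{\epsilon\beta}{2\pi}\Big)=0.\]
The left hand side is a polynomial in $\epsilon$, and $\operatorname{Td}=1+\frac12c_1+\cdots$. The vanishing of the coefficient of $\epsilon^{n-1}$ is our claim.
\end{proof}

\section{Holomorphic vector fields from the center}

We need an auxiliary metric on $M$. It is not assumed to be free of conjugate points.

\begin{lemma}\label{lem:csck}
The complex manifold $M$ carries a K\"ahler metric of constant scalar curvature.
\end{lemma}

\begin{proof}
For $n=1$ this is the uniformization theorem, so let $n\ge2$. Since $\pi_2(M)=0$, there are no rational curves in $M$. We combine three results on compact K\"ahler manifolds.

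By W.~Ou \cite[Theorem 1.1]{Ou}, the canonical bundle of such a manifold is pseudoeffective unless the manifold is uniruled. Granting this statement in lower dimensions, J.~Cao and A.~H\"oring \cite{CH} proved that there is a rational curve whenever the canonical bundle is pseudoeffective but not nef. So $K_M$ is nef. (For projective $M$ this is Mori's theorem.) Finally, if $K_M$ is nef and $[\omega]$ is a K\"ahler class, then $c_1(K_M)+\epsilon[\omega]$ contains a metric of constant scalar curvature for all small $\epsilon>0$. This is a theorem of Z.~Sj\"ostr\"om Dyrefelt \cite[Theorem 1]{SD}, based on the work of X.~Chen and J.~Cheng \cite{CC}.
\end{proof}

\begin{proposition}\label{prp:fields}
The real dimension of the space of holomorphic vector fields on $M$ is at least $\rank\cent(\Gamma)$.
\end{proposition}

\begin{proof}
In this proof, norms, volumes, harmonic forms and covariant derivatives refer to the metric of Lemma~\ref{lem:csck}. Let $\omega$ be its K\"ahler form, $\rho$ its Ricci form and $2\varsigma$ its constant scalar curvature. We use the same letter for a closed form and its class.

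Let $1\ne\gamma\in\cent(\Gamma)$, let $\iota$ be the corresponding derivation of $H^*(M;\R)$, and let $a=a_\gamma$ be the harmonic $1$-form in the class $\iota\omega$. For $\alpha\in H^1(M;\R)$ the class $\alpha\,\omega^n$ vanishes for reasons of degree. Applying $\iota$ to it we find
\begin{equation}\label{eqn:duality}
\alpha(\gamma)\int_M\omega^n=n\int_M\alpha\wedge a\wedge\omega^{n-1}.
\end{equation}
So a fixed linear map $H^1(M;\R)\to H_1(M;\R)$ sends each $a_\gamma$ to the class of $\gamma$. By Lemma~\ref{lem:central}~(ii), the forms $a_\gamma$ are nonzero and span a space of dimension at least $\rank\cent(\Gamma)$. Parallel vector fields on a K\"ahler manifold are real holomorphic. It therefore suffices to show that $a$ is parallel.

The form $a^c=-a\circ J$ is harmonic too. Put
\[\eta=a\wedge a^c,\qquad\lambda=\frac1{\vol M}\int_M|a|^2>0.\]
In a unitary frame whose first vector is proportional to the dual of $a$, one reads off the pointwise identities
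\begin{equation}\label{eqn:pointwise}
\begin{gathered}
\eta\wedge\frac{\omega^{n-1}}{(n-1)!}=|a|^2\,\frac{\omega^n}{n!},\qquad
\rho\wedge\frac{\omega^{n-1}}{(n-1)!}=\varsigma\,\frac{\omega^n}{n!},\\
\eta\wedge\rho\wedge\frac{\omega^{n-2}}{(n-2)!}=\big(\varsigma|a|^2-\Ric(a,a)\big)\frac{\omega^n}{n!}.
\end{gathered}
\end{equation}
For $n=1$, terms containing $\omega^{n-2}$ are to be read as zero.

Taking $\alpha=a^c$ in \eqref{eqn:duality} gives $\iota a^c=-\lambda$. We also have $\iota a=\iota^2\omega=0$. Hence $\iota\eta=\lambda a$ in cohomology, and the class
\[\beta=\omega-\lambda^{-1}\eta\]
satisfies $\iota\beta=0$. Since $\eta\wedge\eta=0$ and $\rho$ represents $2\pi c_1(M)$, Proposition~\ref{prp:chern} and \eqref{eqn:pointwise} yield
\begin{align*}
0=\int_M\rho\wedge\frac{\beta^{n-1}}{(n-1)!}
&=\varsigma\vol M-\frac1\lambda\int_M\big(\varsigma|a|^2-\Ric(a,a)\big)\\
&=\frac1\lambda\int_M\Ric(a,a).
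\end{align*}
In the last step we used that $\varsigma$ is constant. Bochner's formula for the harmonic form $a$ now gives $\int|\nabla a|^2=-\int\Ric(a,a)=0$.
\end{proof}

\section{Proof of Theorem 6}

We return to the given metric and prove

\begin{theorem}\label{thm:center}
Let $M$ be a compact K\"ahler manifold without conjugate points and $\Gamma=\pi_1(M)$. Then there is a $\Gamma$-invariant holomorphic and isometric splitting $\wM=\C^k\times N$ such that $\cent(\Gamma)$ acts on $\C^k$ as a lattice of translations and acts trivially on $N$.
\end{theorem}

\begin{proof}
Let $\mathfrak p$ be the space of parallel vector fields on $M$. It is $J$-invariant, so $\mathfrak p\cong\C^k$ for some $k\ge0$. By Theorem~\ref{thm:growth}, it contains every real holomorphic vector field. So Proposition~\ref{prp:fields} gives
\begin{equation}\label{eqn:rank}
\rank\cent(\Gamma)\le2k.
\end{equation}
By de Rham's theorem, $\mathfrak p$ defines a $\Gamma$-invariant K\"ahler splitting $\wM=\C^k\times N$. The flows of the lifted fields are the translations of $\C^k$, and they commute with $\Gamma$.

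On a compact K\"ahler manifold every Killing field is real holomorphic. Hence $\mathfrak p$ is the Lie algebra of the isometry group of $M$. The identity component of this compact group is thus a torus $\C^k/\Lambda$, where $\Lambda$ is the lattice of those translations which cover the identity of $M$. They are central deck transformations. By \eqref{eqn:rank}, $\Lambda$ has finite index in $\cent(\Gamma)$.

It remains to show that $\Lambda=\cent(\Gamma)$. Let $1\ne\gamma\in\cent(\Gamma)$. It preserves the splitting and commutes with the translations, so
\[\gamma(x,y)=(x+b,\gamma'y)\]
with $b\in\C^k$ and an isometry $\gamma'$ of $N$. Choose $q\ge1$ with $\gamma^q\in\Lambda$. Then $\gamma^q$ moves every point by $q|b|$. By Lemma~\ref{lem:central}~(i), every point lies on an axis of $\gamma$, and axes are minimizing. So $\gamma$ moves every point by $|b|$, which forces $\gamma'=\mathrm{id}$. Thus $\gamma$ is a translation covering the identity of $M$, that is, $\gamma\in\Lambda$.
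\end{proof}

\begin{corollary}\label{cor:normal}
Let $M$ be as in Theorem~\ref{thm:center}. Every finitely generated normal abelian subgroup $A$ of $\Gamma$ acts by translations on the Euclidean de Rham factor of $\wM$ and trivially on the other factors.
\end{corollary}

\begin{proof}
The subgroup $A$ is quasi-isometrically embedded in $\Gamma$. This was shown in \cite{CS} for analytic metrics and in \cite{Leb} in general. So only finitely many elements of $A$ have translation length below a given bound. Translation lengths are invariant under conjugation, so every element of $A$ has finitely many conjugates. The centralizer of $A$ therefore has finite index in $\Gamma$. We apply Theorem~\ref{thm:center} to the corresponding finite cover.
\end{proof}

We saw in Lemma~\ref{lem:csck} that $K_M$ is nef. The abundance conjecture thus predicts that the hypothesis of our last corollary is always satisfied.

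\begin{corollary}\label{cor:kodaira}
Let $M$ be as in Theorem~\ref{thm:center}, and assume that $K_M$ is semiample. Then the Euclidean de Rham factor of $\wM$ has complex dimension $n-\kappa(M)$.
\end{corollary}

\begin{proof}
Let $e$ be the complex dimension of this factor. The Ricci form vanishes on it, so $c_1(M)^{n-e+1}=0$ in real cohomology. Since $K_M$ is semiample, $c_1(M)^{\kappa(M)}\neq0$. Hence $e\le n-\kappa(M)$.

For the reverse inequality, let $F$ be a general fiber of the Iitaka fibration. It has dimension $j=n-\kappa(M)$ and torsion canonical bundle. By the Beauville--Bogomolov theorem \cite{Bea}, a finite cover of $F$ is the product of a torus $T$ and a simply connected compact K\"ahler manifold. The map of the second factor to $M$ is a holomorphic immersion which lifts to the contractible space $\wM$. So this factor is a point, and $\dim_\C T=j$.

The image of $\pi_1(T)$ in $\Gamma$ is free abelian, of some rank $r\le2j$. Up to homotopy, $T\to M$ factors through a real torus of dimension $r$. As $\int_T\omega^j>0$, we have $r=2j$.

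The image of $\pi_1(F)$ is normal in $\Gamma$. Indeed, the fibration is a fiber bundle on a Zariski open subset of $M$, and the fundamental group of this subset surjects onto $\Gamma$. The image contains $\Z^{2j}$ with finite index, so it has a characteristic subgroup isomorphic to $\Z^{2j}$. This subgroup is normal in $\Gamma$, and Corollary~\ref{cor:normal} gives $e\ge j$.
\end{proof}

\end{document}
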